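\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}

\title{Sharp Constants in the Dichotomy for $L_\infty$ Permutation Removal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How few copies of a pattern $\sigma\in S_k$ can a permutation of length $n$ contain if it is $\eps$-far from being $\sigma$-free in the $L_\infty$ earth mover's distance? For small $\eps$, Le, Shi and Wei showed that the answer is $\Theta(\eps n)$ for six patterns and one for all others. We prove sharp forms of both statements.

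For the six patterns we determine the minimum exactly, throughout the range in which it is linear. It is $2\lceil\eps(n-1)\rceil-1$ for $12$ and $21$ when $\eps\le1/2$, and $\max\{1,2\lceil\eps(n-1)\rceil-2\}$ for the other four when $\eps\le1/6$. For those four it is at least quadratic once $\eps>1/6$.

For every sufficiently long pattern and every $n\ge k$, we show that a permutation with a single copy can be $\frac1{2(k-1)}$-far from being $\sigma$-free. The previous bound was $\frac1{8k}$. The new constant is best possible, as the monotone patterns show.
\end{abstract}

\section{Introduction}

The graph removal lemma, which goes back to Ruzsa and Szemer\'edi~\cite{RS}, says that a graph can be far from $F$-free only if it contains a positive density of copies of $F$. Statements of this kind underlie one-sided property testing, and their sharp quantitative form is rarely known.

For permutations, Cooper~\cite{Cooper} proved a removal lemma by a regularity argument. Hoppen, Kohayakawa, Moreira and Sampaio~\cite{HKMS} treated the rectangular distance, and Klimo\v{s}ov\'a and Kr\'al'~\cite{KK} treated Kendall's tau distance. Fox and Wei~\cite{FW} obtained polynomial testing bounds and studied the earth mover's distance. Garbe, Hladk\'y, Kun and Pek\'arkov\'a~\cite{GHKP} derived removal from the structure of permutons. In all these distances, a few points can be moved far at little cost.

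Le, Shi and Wei~\cite{LSW} considered instead the \emph{$L_\infty$ earth mover's distance} on $S_n$,
\[
\rho_\infty(\pi,\pi')=\frac{d(\pi,\pi')}{n-1},\qquad
d(\pi,\pi')=\min_{\theta\in S_n}\max_{i}\,\max\bigl\{|i-\theta(i)|,\ |\pi(i)-\pi'(\theta(i))|\bigr\}.
\]
Write $N_\sigma(\pi)$ for the number of copies of the pattern $\sigma$ in $\pi$. Write $d_\sigma(\pi)$ for the least value of $d(\pi,\pi')$ over all $\sigma$-free $\pi'\in S_n$. Then $\pi$ is \emph{$\eps$-far} from being $\sigma$-free if $d_\sigma(\pi)\ge\eps(n-1)$, and the removal problem asks for
\[
f_\sigma(n,\eps)=\min\{N_\sigma(\pi):\pi\in S_n,\ d_\sigma(\pi)\ge\eps(n-1)\},
\]
where $\min\varnothing=\infty$. The main result of~\cite{LSW} is a dichotomy. Let $\mathcal E=\{12,21,132,213,231,312\}$, and let $n$ be large. If $\sigma\in\mathcal E$ and $\eps\le1/16$, then
\[
\eps(n-1)\le f_\sigma(n,\eps)\le6\eps n .
\]
If $\sigma\in S_k\setminus\mathcal E$ with $k\ge3$, then $f_\sigma(n,\eps)=1$ for $\eps\le1/(8k)$. With tighter bookkeeping, their construction gives this for every $\eps<1/(4(k-1))$. We know of no stronger bounds.

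\subsection{Our result}

We first determine the linear half of the dichotomy exactly, and find where it ends.

\begin{theorem}\label{thm:linear}
Let $n\ge3$ and $\eps>0$, and put $D=\ceil{\eps(n-1)}$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $\sigma\in\{12,21\}$. If $\eps\le1/2$, then $f_\sigma(n,\eps)=2D-1$. If $\eps>1/2$ and $n$ is large, then no permutation is $\eps$-far from being $\sigma$-free.
\item Let $\sigma\in\{132,213,231,312\}$. If $\eps\le1/6$, then $f_\sigma(n,\eps)=\max\{1,2D-2\}$.
\item For these four patterns and each fixed $\eps>1/6$, we have $f_\sigma(n,\eps)=\Omega(n^2)$. If $1/6<\eps\le1/4$, then $f_\sigma(n,\eps)=\Theta(n^2)$.
\end{enumerate}
\end{theorem}

Next we extend the range in which one copy suffices.

\begin{theorem}\label{thm:single}
There is an absolute constant $k_0$ with the following property. For every $k\ge k_0$, every $\sigma\in S_k$ and every $n\ge k$, some $\pi\in S_n$ satisfies
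\[
N_\sigma(\pi)=1\qquad\text{and}\qquad d_\sigma(\pi)\ge\floor{\frac{n-1}{2(k-1)}}+1 .
\]
In particular, $f_\sigma(n,\eps)=1$ for all $0<\eps\le\frac1{2(k-1)}$. For monotone $\sigma$ the same holds for all $k\ge5$.
\end{theorem}

This bound cannot be raised, even by one, for any $k$ and $n$.

\begin{theorem}\label{thm:upper}
Let $n\ge k\ge2$, $\sigma\in S_k$ and $\pi\in S_n$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\sigma$ is monotone and $N_\sigma(\pi)=1$, then $d_\sigma(\pi)\le\floor{\frac{n-1}{2(k-1)}}+1$.
\item If $\sigma$ is monotone, then $d_\sigma(\pi)\le\frac{n-1}{2(k-1)}+kN_\sigma(\pi)$.
\item For every $\sigma$, we have $d_\sigma(\pi)\le\frac{n-1}{k-1}$.
\end{enumerate}
\end{theorem}

Thus, for $k\ge k_0$, the best constant that can replace $1/(8k)$ in the theorem of Le, Shi and Wei is exactly $1/(2(k-1))$. For monotone patterns, $f_\sigma$ jumps there from $1$ to $\Omega(n)$.

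Some lower bound on $k$ is needed in Theorem~\ref{thm:single}, since the statement is false for $123$ (see Subsection~\ref{sub:upper}). Our $k_0$ is very large, and for shorter non-monotone patterns outside $\mathcal E$ we do not improve the construction of~\cite{LSW}. Two other questions remain open. For an individual long non-monotone pattern, we locate the largest distance attainable with one copy only between $1/(2(k-1))$ and $1/(k-1)$. We also do not determine the order of $f_{132}$ for $\eps>1/4$.

\subsection{Proof ideas and challenges}

Le, Shi and Wei destroy copies of $132$ by horizontal rearrangements that create no new copies. We use the same type of rearrangement, both horizontally and vertically. The metric charges only for the larger of the two total displacements, so an even division of the work gains a factor of two. One rearrangement may be too expensive for either direction, and we show that it can then be carried out in part. For the quadratic bound, we split a permutation with few copies into a $132$-free set and a few exceptional points. We then move the exceptional points to a small number of safe locations.

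For Theorem~\ref{thm:single} we follow~\cite{LSW} in spreading out one copy of $\sigma$ by adding points along line segments. Their general construction puts most segments outside the square spanned by the copy, where a segment widens either a horizontal or a vertical gap. To be optimal, every segment must widen one gap of each kind. It must therefore lie inside the square, where it could play the role of any entry of $\sigma$.

We choose the segments at random. A second copy that uses $s$ of them is displaced from the first by $O(s)$, and the displacements can be recorded with $O(s)$ bits. This allows a union bound. The first of these observations is close to the discrepancy argument of Bevan, Homberger and Tenner~\cite{BHT} for prolific permutations. The main difficulty is that one segment can hold an entire monotone run of $\sigma$. We deal with this by contracting runs, and give a deterministic construction for the patterns where contraction leaves too little room.

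\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} collects notation and basic facts. Section~\ref{sec:linear} proves Theorem~\ref{thm:linear}. Section~\ref{sec:single} proves Theorems~\ref{thm:single} and~\ref{thm:upper}.

\section{Definitions and preliminaries}\label{sec:prelim}

We identify $\pi\in S_n$ with its plot $\{(i,\pi(i)):i\in[n]\}$. A \emph{point set} is a subset of $\RR^2$ in which no two points share a coordinate. A finite point set determines a permutation by ranking the coordinates. Distances in the plane are $L_\infty$ distances, and $p_x,p_y$ are the coordinates of $p$. A set is \emph{$g$-separated} if any two of its points differ by at least $g$ in each coordinate.

The symmetries of the square preserve $d$ and copy counts. They act transitively on $\{12,21\}$ and on $\{132,213,231,312\}$, and transposition fixes $132$. The first fact is an integer form of \cite[Fact~2.4]{LSW}.

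\begin{fact}\label{fact:sep}
If $\pi$ has a $g$-separated $\sigma$-copy, then $d_\sigma(\pi)\ge\floor{g/2}+1$.
\end{fact}

\begin{proof}
If two coordinates differ by at least $g$, then moving each by at most $g/2$ to distinct values cannot reverse their order. So $d_\sigma(\pi)>g/2$.
\end{proof}

\begin{fact}\label{fact:half}
Every $\pi\in S_n$ is within $\ceil{n/2}$ of the decreasing permutation.
\end{fact}

\begin{proof}
Move the $\floor{n/2}$ highest points horizontally in front of the others, keeping the order within both parts. Each point passes only points of the other part. Then make each part decreasing by vertical moves.
\end{proof}

In the \emph{direct sum} $A\oplus B$, the set $B$ lies northeast of $A$. In the \emph{skew sum} $A\ominus B$, it lies southeast of $A$. We write $1$ for a single point. The following is standard and easily checked.

\begin{fact}\label{fact:132}
Being $132$-free is preserved by skew sums, by $A\mapsto A\oplus1$, and by replacing a point with a tiny increasing set. A nonempty $132$-free permutation that is not a skew sum of two nonempty sets ends with its largest value.
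\end{fact}

For Theorem~\ref{thm:linear}(c) only, we use the removal lemma of Klimo\v{s}ov\'a and Kr\'al'~\cite{KK}, in the form stated in \cite[Section~1.1]{GHKP}.

\begin{theorem}\label{thm:removal}
For every $\sigma\in S_k$ and $\gamma>0$ there is $\delta>0$ such that the following holds. If $\pi\in S_n$ and $N_\sigma(\pi)<\delta\binom nk$, then some $\sigma$-free $\tilde\pi\in S_n$ satisfies $\sum_i|\pi(i)-\tilde\pi(i)|<\gamma n^2$.
\end{theorem}

\section[O(n) cases]{$O(n)$ cases}\label{sec:linear}

By symmetry it suffices to treat $21$ and $132$. Since $d_\sigma$ is an integer, being $\eps$-far means that $d_\sigma(\pi)\ge D$.

\subsection[Patterns 12 and 21]{$\sigma\in\{12,21\}$}

\begin{proof}[Proof of Theorem~\ref{thm:linear}\textup{(a)}]
Let $\pi$ have $N\ge1$ inversions. We can remove exactly one inversion by a horizontal swap of two points in adjacent positions, or by a vertical swap of two points with adjacent values. Using $\ceil{N/2}$ swaps of the first kind and $\floor{N/2}$ of the second gives $d_{21}(\pi)\le\ceil{N/2}$. Hence $N\ge2d_{21}(\pi)-1$.

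If $\eps\le1/2$, then $2D\le n$. The permutation $(2D,1,2,\dots,2D-1,2D+1,\dots,n)$ has $2D-1$ inversions, and its point $(1,2D)$ is at distance at least $D$ from every point of the identity. The assertion for $\eps>1/2$ follows from Fact~\ref{fact:half}.
\end{proof}

\subsection[Patterns 132, 213, 231, and 312]{$\sigma\in\{132,213,231,312\}$}

The following lemma refines the rearrangement in \cite[Section~3.2]{LSW} so that it respects a budget.

\begin{lemma}\label{lem:step}
Let $H$ be an integer with $1\le N_{132}(\pi)\le2H-1$. For some integer $c$ with $1\le c\le H$, we can reduce $N_{132}(\pi)$ by at least $c$ while moving points only horizontally, each by at most $c$.
\end{lemma}

\begin{proof}
Let $z$ be the last point of some copy. Call a point to the left of $z$ \emph{low} or \emph{high} according as it lies below or above $z$. Let the first low point have position $j$, and let the first high point $b$ after it have position $j+\ell$. Each of the $\ell$ low points in positions $j,\dots,j+\ell-1$ forms a copy with $b$ and $z$, so $\ell\le2H-1$.

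Put $c=\min\{\ell,H\}$. Let $L$ consist of the $c$ lowest of these $\ell$ points, and let $U$ consist of the other points in positions $1,\dots,j+\ell$. Then $U$ lies entirely above $L$. Rearrange this prefix so that $U$ precedes $L$, keeping the order within each set. Points of $U$ move by at most $c$. Points of $L$ move by at most $\ell-c+1$, which is at most $c$ for either value of $c$.

After the move, no copy meets both $U$ and $L$. Otherwise its second point would lie in $U$ and its third in $L$. Its first point would then lie in $U$, and hence above its third. A set that misses $U$ or $L$ keeps its relative order. So no copy is created, and the $c$ copies $\{p,b,z\}$ with $p\in L$ are destroyed.
\end{proof}

\begin{corollary}\label{cor:budget}
Let $H,V\ge0$ be integers with $H+V>N_{132}(\pi)$. Then $\pi$ can be made $132$-free by moving each point at most $H$ horizontally and at most $V$ vertically. In particular, $d_{132}(\pi)\le\floor{N_{132}(\pi)/2}+1$.
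\end{corollary}

\begin{proof}
We use induction on $N=N_{132}(\pi)$; the case $N=0$ is trivial. By transposing, assume $H\ge V$, so that $N\le2H-1$. Apply Lemma~\ref{lem:step}, and then the induction hypothesis with budgets $H-c$ and $V$. For the last assertion take $H=V=\floor{N/2}+1$.
\end{proof}

\begin{construction}\label{con:132}
For $g\ge1$ and $n\ge3g$, let
\[
\pi=(\underbrace{n-1,\dots,n-g+1}_{\text{decreasing}},\ \underbrace{n-2g,\dots,n-g-1}_{\text{increasing}},\ n,\ \underbrace{n-2g-1,\dots,1}_{\text{decreasing}},\ n-g).
\]
The decreasing stretches may be empty.
\end{construction}

\begin{proof}[Proof of Theorem~\ref{thm:linear}\textup{(b)}]
The lower bound follows from Corollary~\ref{cor:budget}. For the upper bound, use Construction~\ref{con:132} with $g=\max\{1,2D-2\}$. This is possible because $n\ge3$ and $6(D-1)<n-1$. Only the $g$ points of the increasing stretch have an inversion to their northeast. For each of them, the only such inversion has values $n$ and $n-g$. So $N_{132}(\pi)=g$. The copy $(g,n-2g),(2g,n),(n,n-g)$ is $g$-separated, so $d_{132}(\pi)\ge D$ by Fact~\ref{fact:sep}.
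\end{proof}

\subsection[The transition at 1/6]{The transition at $\eps=1/6$}

In this subsection we draw $\beta\in S_m$ as the set $\{(i-\frac12,\beta(i)-\frac12):i\in[m]\}$ in the square $[0,m]^2$.

\begin{lemma}\label{lem:hubs}
Let $D,g$ be positive integers, and let $B$ be the plot of a $132$-free $\beta\in S_m$ with $m\le6D$. Call $p\in[0,m]^2$ \emph{admissible} if it does not form a $g$-separated $132$-copy with two points of $B$. There is a finite $132$-free point set $\Gamma\subset[0,m]^2$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Gamma$ contains the plot of some $\beta'\in S_m$ with $d(\beta,\beta')\le D$, and
\item every admissible point is within $D+10g$ of $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
We decompose $B$ recursively into \emph{blocks}, the first of which is $B$ itself. A block is a skew sum of skew-indecomposable \emph{components}. By Fact~\ref{fact:132}, each component has the form $S=S^-\oplus1$. If $S^-$ is nonempty, it is again a block.

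Every block or component $T$ occupies a square $Q(T)$ with integer corners. The \emph{cuts} of a block are the northwest and southeast corners of the squares of its components. By induction from the outermost block, no point of $B$ lies southwest of a cut. An admissible point $p$ has the following two properties.

\begin{enumerate}[label=(\Alph*)]
\item \emph{No cut $(x,y)$ satisfies $p_x\le x-3g$ and $p_y\le y-3g$.}

Otherwise take $q,r\in B$ with $q_x=x-g-\frac12$ and $r_y=y-g-\frac12$. Then $q_y>y$ and $r_x>x$, so $p,q,r$ is a $g$-separated copy.

\item \emph{Let $S$ be a component with $Q(S)=[x_0,x_1]\times[y_0,y_1]$. If $p_x\in[x_0+3g,x_1-3g]$ or $p_y\in[y_0+3g,y_1-3g]$, then $p$ is within $3g$ of $Q(S^-)$.}

By transposing, assume the first condition. Applying (A) to the cut $(x_1,y_0)$ gives $p_y>y_0-3g$. Let $z$ be the last point of $S$, which is also its highest. One of the first $g+1$ points of $S$, say $q$, lies at least $g$ below $z$. If $p_y\ge y_1+g$, then $q,p,z$ is a $g$-separated copy. Hence $p_y<y_1+g$, which proves (B).
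\end{enumerate}

By induction on $|T|$, we construct for each block $T$ a finite $132$-free point set $\Gamma_T$ in the interior of $Q(T)$. It will contain a permutation plot in $Q(T)$ at distance at most $D$ from $T$. Moreover, every admissible point within $3g$ of $Q(T)$ will be within $D+10g$ of $\Gamma_T$. The case $T=B$ is the lemma.

Translate so that $Q(T)=[0,\ell]^2$, and identify the cut $(c,\ell-c)$ with $c$. Each component then corresponds to an interval between consecutive cuts. Call a component \emph{large} if it has more than $2D$ points, and \emph{small} otherwise. For each large $S$, replace $S^-$ by $\Gamma_{S^-}$. Make each small component decreasing, at cost at most $D$ by Fact~\ref{fact:half}. The resulting set $\Gamma_0$ is $132$-free.

Let $J$ be $[0,\ell]$ with the open intervals of the large components removed. Then $\Gamma_0$ splits as a skew sum at every integer of $J$. There are at most two large components. So $J$ is one interval of length at most $6D$, or two intervals of total length less than $4D$, or three of total length less than $2D$; an interval may be a single point. In each case there are integers $h_1\le h_2\le h_3$ in $J$ such that every point of $J$ is within $D$ of one of them.

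Split $\Gamma_0=A_0\ominus A_1\ominus A_2\ominus A_3$ at $h_1,h_2,h_3$, allowing empty parts. For each $i\le j$, add one point very close to $(h_j,\ell-h_i)$, so as to obtain
\[
\Gamma_T=A_0\ominus1\ominus\Bigl(\bigl((A_1\oplus1)\ominus1\ominus(A_2\oplus1)\bigr)\oplus1\Bigr)\ominus1\ominus A_3 .
\]
This set is $132$-free by Fact~\ref{fact:132}.

Let $p$ be admissible and within $3g$ of $Q(T)$. By induction, we may assume that $p$ is not within $3g$ of $Q(S^-)$ for any large component $S$. Put $u=\ell-p_y$ and $v=p_x$. By (B), both $u$ and $v$ are within $3g$ of $J$, and so each is within $D+3g$ of some $h_i$.

If $u\le v$, we can choose the nearest values $h_i$ to $u$ and $h_j$ to $v$ with $i\le j$. Then $p$ is within $D+3g+1$ of an added point. If $v<u\le v+6g$, let $h_j$ be nearest to $v$. Then $p$ is within $D+9g+1$ of the point added at $(h_j,\ell-h_j)$.

Finally, let $u>v+6g$. By (A), the interval $[v+3g,u-3g]\subseteq[0,\ell]$ contains no cut, so it lies inside the interval of one component $S$. Then $p$ is within $3g$ of $Q(S)$, and lies more than $3g$ to the left of and below its northeast corner. If $S$ were large, $p$ would be within $3g$ of $Q(S^-)$. So $S$ is small, and $p$ is within $D+3g+1$ of a middle point of the decreasing set that replaced $S$.
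\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}\textup{(c)}]
Choose $\zeta=1/t$, with $t$ an integer, so that $1/6+110\zeta<\eps$. Let $n$ be large, and suppose that $N_{132}(\pi)<\zeta^6n^2$. We show that $\pi$ is not $\eps$-far.

Partition $[n]^2$ into $t^2$ boxes of diameter at most $\zeta n$. Call a box \emph{heavy} if it contains at least $\zeta^3n$ points of $\pi$. Theorem~\ref{thm:removal} gives a $132$-free $\tilde\pi$ with $\sum_i|\pi(i)-\tilde\pi(i)|<\zeta^2n^2$. Let $X$ be the set of points $(i,\pi(i))$ that are not in a heavy box or have $|\pi(i)-\tilde\pi(i)|>\zeta n$. Then $|X|\le2\zeta n$.

Let $\beta\in S_m$, where $m=n-|X|$, be the pattern of $\tilde\pi$ on the remaining positions, and let $B$ be its plot. Each point of $B$ is within $3\zeta n+1$ of the corresponding point of $\pi$. It is therefore within $4\zeta n+1$ of every point of a heavy box.

Put $g=\ceil{10\zeta n}$ and $D=\ceil{n/6}$. For $p\in X$, choose $\bar p\in[0,m]^2$ within $2\zeta n$ of $p$. If $\bar p$ were not admissible, there would be two heavy boxes such that $p$ forms a copy with any one point of $\pi$ from each. This would give at least $\zeta^6n^2$ copies. So $\bar p$ is admissible.

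Take $\Gamma$ and $\beta'$ from Lemma~\ref{lem:hubs}. Move the points outside $X$ to their places in $\beta'$. Move each $p\in X$ next to the point of $\Gamma$ nearest to $\bar p$, arranging the points at a common location as a tiny increasing set. The result is $132$-free by Fact~\ref{fact:132}. Replacing coordinates by ranks moves each point by at most $|X|+1$ more. Altogether, no point moves by more than
\[
D+10g+5\zeta n+O(1)\le(1/6+110\zeta)n<\eps(n-1).
\]
This proves the lower bound.

For the upper bound, put $g=\floor{(n-1)/2}$. Take the points $(1,1)$, $(g+1,2g+1)$ and $(2g+1,g+1)$, and list the remaining values in decreasing order in the remaining positions. Every copy uses one of the three points, so there are $O(n^2)$ copies. By Fact~\ref{fact:sep}, the permutation is $1/4$-far.
\end{proof}

\section[O(1) cases]{$O(1)$ cases}\label{sec:single}

Fix $\sigma\in S_k$. Write $\Sigma(i)=(i,\sigma(i))$, and let $\Sigma$ be the set of these points. For $i,j\in[k-1]$, we call $V_i=(i,i+1)\times\RR$ a \emph{column}, $H_j=\RR\times(j,j+1)$ a \emph{row}, and $V_i\cap H_j$ a \emph{cell}. A \emph{filling} $F$ is obtained by choosing $k-1$ cells, one in each row and column, and taking one open diagonal in each. Note that $\Sigma\cup F$ is a point set.

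\begin{theorem}\label{thm:filling}
If $k\ge k_0$, or if $\sigma$ is monotone and $k\ge5$, then there is a filling $F$ such that $\Sigma$ is the only $\sigma$-copy in $\Sigma\cup F$.
\end{theorem}

This implies Theorem~\ref{thm:single}. Let $g=\floor{(n-1)/(k-1)}$, and add $n-k$ points of $F$ to $\Sigma$, with at least $g-1$ on each diagonal. In the resulting permutation the unique copy is $g$-separated, so Fact~\ref{fact:sep} applies.

For $\sigma=12\cdots k$ with $k\ge5$, take the decreasing diagonals of the cells $V_i\cap H_{i+2}$ for $1\le i\le k-3$, and of $V_{k-2}\cap H_1$ and $V_{k-1}\cap H_2$. An increasing sequence cannot meet cells of both kinds. Whenever it takes $s\ge1$ consecutive points from $F$, it skips at least $s+1$ points of $\Sigma$. So it has fewer than $k$ points if it meets $F$. This settles the monotone case.

For general $\sigma$, cut $\Sigma$ between positions $i$ and $i+1$ whenever $|\sigma(i+1)-\sigma(i)|\ne1$. The pieces are the \emph{runs}, and each is monotone. We regard a run with one point as decreasing. Let $r$ be the number of runs, and let $w^{\pm}$ be the number of $i$ with $\sigma(i+1)-\sigma(i)=\pm1$. By reflecting, assume $w^-\le w^+$, and put
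\[
\Delta=k-1-2w^-=(w^+-w^-)+(r-1).
\]
Fix an integer $s_0\ge1$ such that
\begin{equation}\label{eq:s0}
\sum_{s>s_0}(s+1)^2\,2^{23s}\,(s/3)^{-s/4}<1,
\end{equation}
and set $M=(6s_0+1)^2$ and $K=4M^2$. These are absolute constants. We treat $\Delta\ge K$ and $\Delta<K$ separately.

\subsection[Random fillings]{Random fillings: the case $\Delta\ge K$}

In this subsection all diagonals are decreasing. Partition $\Sigma$ into \emph{groups}: each decreasing run is a group, and each point of an increasing run is a group by itself. There are $m=k-w^-$ groups. Contracting each to a point gives a permutation $\lambda\in S_m$ with
\begin{equation}\label{eq:nobond}
\lambda(a+1)\ne\lambda(a)-1\qquad(1\le a<m).
\end{equation}
A row or column is \emph{inner} if it lies between two points of one group, and \emph{outer} otherwise. There are $w^-$ inner columns and $w^-+\Delta$ outer columns, and likewise for rows.

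For $q\in[1,k]^2$, let $\xi(q)$ be the number of groups having a point with $x$-coordinate at most $q_x$. Define $\eta(q)$ in the same way using $y$-coordinates. Both functions are constant on each cell. An outer column is determined by its value of $\xi$, and an outer row by its value of $\eta$.

Let $\mathcal D_s$ be the set of differences of two nondecreasing sequences in $\{0,\dots,3s\}^s$. Then $|\mathcal D_s|\le\binom{4s}{s}^2\le2^{8s}$. A set of $s\ge1$ cells in distinct rows and columns is \emph{dangerous} if it can be labeled as $(C_a)_{a\in A}$, with $A\subseteq[m]$, so that:
\begin{itemize}
\item the cells are ordered from left to right by $a$, and from bottom to top by $\lambda(a)$;
\item the numbers $\xi(C_a)-a$, listed from left to right, form a sequence in $\mathcal D_s$;
\item the numbers $\eta(C_a)-\lambda(a)$, listed from bottom to top, form a sequence in $\mathcal D_s$.
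\end{itemize}

\begin{lemma}\label{lem:danger}
If $\Sigma\cup F$ contains a $\sigma$-copy other than $\Sigma$, then $F$ uses all cells of some dangerous set.
\end{lemma}

\begin{proof}
From the part of the copy that corresponds to each group, choose one point, taking it in $F$ whenever possible. This gives a $\lambda$-copy $q_1,\dots,q_m$, listed from left to right. Let $A=\{a:q_a\in F\}$ and $s=|A|\ge1$.

The points $q_a$ with $a\in A$ lie in distinct cells. Indeed, a cell of $F$ is alone in its row and column. So two points $q_a$ that are consecutive along its diagonal would be adjacent in both orders, contrary to~\eqref{eq:nobond}.

Call $a$ a \emph{tie} if $\xi(q_a)=\xi(q_{a+1})$. At most $2s$ ties involve a point of $F$. For any other tie, $q_a$ and $q_{a+1}$ lie in one group. By~\eqref{eq:nobond}, some $q_c$ lies vertically between them. If $q_c$ were in $\Sigma$, it would belong to the same group and lie horizontally between them too. Hence $q_c\in F$. Different ties of this kind span disjoint vertical intervals, so there are at most $s$ of them.

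Thus there are at most $3s$ ties. The nondecreasing sequence $\xi(q_1),\dots,\xi(q_m)$ omits as many values of $[m]$ as it has ties. Let $t(a)$ count the ties less than $a$, and let $u(a)$ count the omitted values less than $\xi(q_a)$. Then
\[
\xi(q_a)-a=u(a)-t(a),
\]
and $u,t$ are nondecreasing with values in $\{0,\dots,3s\}$. Restricting to $A$ gives a sequence in $\mathcal D_s$. The same argument applies to $\eta$ after transposing.
\end{proof}

A \emph{transversal} of a square array contains one cell from each row and column. We need an estimate of the kind familiar from work on spread perfect matchings (see, for example,~\cite{PSSS}). It follows from a standard switching argument.

\begin{lemma}\label{lem:spread}
Suppose that at most $N/4$ cells are forbidden in each row and each column of an $N\times N$ array. Then some transversal avoids the forbidden cells. Choose one uniformly at random, and let $p_j$ be the largest probability that it contains $j$ prescribed cells. Then
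\[
\binom Nj p_j\le32^j j^{-j/4}\qquad(1\le j\le N).
\]
\end{lemma}

\begin{proof}
Existence follows from Hall's theorem. Let $i\le\ceil{N/4}$, and consider a transversal that contains prescribed cells $e_1,\dots,e_i$, with $e_i=(x,y)$. At least $N/2-i$ of its other cells $(x',y')$ are such that neither $(x,y')$ nor $(x',y)$ is forbidden. Switching to these two cells gives a transversal that contains $e_1,\dots,e_{i-1}$ but not $e_i$, and from which the original can be recovered. Hence, given $e_1,\dots,e_{i-1}$, the cell $e_i$ has conditional probability at most $1/(N/2-i+1)\le4/N$.

If $j\le N/4$, this gives $\binom Njp_j\le4^j/j!\le(4e/j)^j$. If $j>N/4$, then $\binom Nj\le16^j$ and
\[
p_j\le\min\bigl\{1,(4/N)^{\ceil{N/4}}\bigr\}\le(4/j)^{j/4}.
\]
The stated bound follows in both cases.
\end{proof}

\begin{construction}\label{con:random}
Forbid a cell $C$ if $|\xi(C)-a|\le3s_0$ and $|\eta(C)-\lambda(a)|\le3s_0$ for some $a\in[m]$. Every column has at most $M$ forbidden cells in outer rows, and every row has at most $M$ in outer columns. We form three square arrays, in each of which at most a quarter of any row or column is forbidden.

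The first array consists of the $w^-$ inner columns and $w^-$ outer rows, chosen as follows. If $w^-\ge4M$, avoid the at most $4M$ outer rows that have more than $w^-/4$ forbidden cells in inner columns. If $w^-<4M$, avoid the at most $4M^2$ outer rows that have any such cell. Both choices are possible because $\Delta\ge4M^2$. The second array consists of the inner rows and $w^-$ outer columns, chosen in the same way. The third consists of the remaining $\Delta$ outer rows and $\Delta$ outer columns.

Choose independent random transversals of the three arrays as in Lemma~\ref{lem:spread}. Let $F$ be the union of the decreasing diagonals of their cells.
\end{construction}

\begin{proof}[Proof of Theorem~\ref{thm:filling} for $\Delta\ge K$]
The cells of a dangerous set of size $s\le s_0$ are forbidden, so $F$ uses no such set.

Let $s>s_0$, and consider dangerous sets having $s_1,s_2,s_3$ cells in the three arrays, with $s_1+s_2+s_3=s$. Fix the columns of the cells in the first and third arrays, and the rows of the cells in the second. We claim that at most $2^{18s}$ dangerous sets are consistent with these choices.

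Record which of the $s$ cells belong to the second array, once in left-to-right order and once in bottom-to-top order. Also record the two sequences in $\mathcal D_s$. There are at most $2^{2s}2^{16s}$ possible records. For a cell in the first or third array, we now know its column and its horizontal rank, and hence its label $a$. For a cell in the second array, we know its row and its vertical rank, and hence $\lambda(a)$ and $a$. So $A$ is determined, and the two sequences give $\xi(C_a)$ and $\eta(C_a)$ for every $a\in A$. The unspecified row or column of each cell is outer, so it is determined as well. This proves the claim.

We now sum over the fixed rows and columns, using Lemma~\ref{lem:spread} and independence. With the convention $0^0=1$, the probability that $F$ uses a dangerous set of size $s$ is at most
\[
\sum_{s_1+s_2+s_3=s}2^{18s}\prod_{i=1}^3 32^{s_i}s_i^{-s_i/4}\le(s+1)^2\,2^{23s}\,(s/3)^{-s/4},
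\]
by convexity of $x\log x$. By~\eqref{eq:s0}, some outcome uses no dangerous set. Lemma~\ref{lem:danger} completes the proof.
\end{proof}

\subsection[Patterns with few runs]{Patterns with few runs: the case $\Delta<K$}

Now $r\le K$, $0\le w^+-w^-<K$ and $w^->(k-1-K)/2$. Put $E=K(K+4)$ and $T=3E+1$. We take $k$ sufficiently large in terms of these absolute constants; this determines $k_0$.

Call the column $V_i$ \emph{deep} if the $2T$ points $\Sigma(i-T+1),\dots,\Sigma(i+T)$ lie in one increasing run. Its \emph{window} consists of the $2T-1$ rows between these points. Define deep rows and their windows by transposing. There are at least $w^+-2TK$ deep columns, and equally many deep rows.

\begin{construction}\label{con:few}
Put $P=w^--2TK$. Choose $P$ deep columns and $P$ deep rows, and call them \emph{anchors}. Let
\[
z=k-1-2P=\Delta+4TK,
\]
which is bounded by an absolute constant.

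Let $R=\{(x_0+i,\,y_0+L+1-i):i\in[L]\}$ be a longest decreasing run, so that $L\ge w^-/K$ is large. Let $Z$ be the union of the increasing diagonals of the cells
\[
V_{x_0+t}\cap H_{y_0+t},\qquad\ceil{2L/3}\le t<\ceil{2L/3}+z .
\]
These cells lie inside the square spanned by $R$, so they use no anchors.

Exactly $P$ rows are neither anchors nor used by $Z$. Call such a row \emph{special} if it lies between consecutive points of an increasing run. The other ones lie in no window. There are at most $w^+-P\le K+2TK$ special rows, and each lies in at most $2T$ windows. Since $P$ is large, we can choose as many anchor columns as there are special rows, so that their windows contain no special row. Match the special rows with these columns in reverse order. Match the rest of the $P$ rows with the other anchor columns, again in reverse order.

In the same way, match the anchor rows with the $P$ columns that are neither anchors nor used by $Z$. Let $F_0$ be the union of the decreasing diagonals of all matched cells, and put $F=F_0\cup Z$.
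\end{construction}

Then $F$ is a filling, $Z$ is increasing, and $F_0$ is a union of four decreasing sets. Each cell of $F_0$ lies in an anchor column or anchor row, and outside the window of that anchor. Also, each of the four open quadrants at a point of $Z$ contains at most
\begin{equation}\label{eq:quadrant}
L/3+2z+2\le0.4L
\end{equation}
points of $R$.

Let $\phi:\Sigma\to\Sigma\cup F$ preserve the order in both coordinates. We must show that $\phi(\Sigma)=\Sigma$. Let $I$ be the union of the increasing runs. The set $(\Sigma\setminus I)\cup F_0$ is a union of at most $K+4$ decreasing sets, and each of these receives at most one point from each increasing run. Hence
\begin{equation}\label{eq:E}
\text{at most $E$ points of $I$ are mapped into $(\Sigma\setminus I)\cup F_0$.}
\end{equation}

\begin{claim}\label{clm:pin}
Let $I'$ be a union of increasing runs, and suppose that $\phi$ maps all but at most $E$ points of $I'$ into $I'$. Then $\phi(\Sigma)$ meets no anchor column or anchor row that passes through a run of $I'$.
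\end{claim}

\begin{proof}
By transposing, it suffices to consider an anchor column $V_i$. Number the points of $I'$ from left to right. If $p$ and $\phi(p)$ both lie in $I'$, their numbers differ by at most $E$.

One of the points $\Sigma(i-2E),\dots,\Sigma(i-E)$, say $p$, is mapped into $I'$. So is one of the points $\Sigma(i+1+E),\dots,\Sigma(i+1+2E)$, say $q$. Then $\phi(p)$ is among $\Sigma(i-T+1),\dots,\Sigma(i)$, and $\phi(q)$ is among $\Sigma(i+1),\dots,\Sigma(i+T)$.

Suppose that $\phi(a)\in V_i$. Then $a$ lies horizontally between $p$ and $q$. It therefore belongs to their run, and lies vertically between them as well. So $\phi(a)$ lies in the window of $V_i$. But the cell of $F$ in $V_i$ lies outside this window.
\end{proof}

\begin{claim}\label{clm:Z}
No point is mapped into $Z$.
\end{claim}

\begin{proof}
Suppose that $\phi(a)\in Z$. Some open quadrant at $a$ contains a set $R'\subseteq R$ with $|R'|\ge(L-1)/2$. We write the argument for the northeast quadrant. For the other three, only the words for the directions change.

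No point to the right of $R$ is mapped into $Z$. Otherwise $\phi(R')$ would lie in a vertical strip between two points of $Z$. This strip contains only points of $Z$ and at most $z$ points of $R$, so the decreasing set $\phi(R')$ would have at most $z+1$ points. Similarly, no point above $R$ is mapped into $Z$.

Let $I'$ be the part of $I$ to the right of $R$. Its image lies to the right of $\phi(a)$ and misses $Z$. By~\eqref{eq:E}, all but at most $E$ points of $I'$ are mapped into $I'$. Claim~\ref{clm:pin} shows that $\phi(\Sigma)$ misses all anchor columns to the right of $R$. Likewise, it misses all anchor rows above $R$. Hence it contains no point of $F_0$ northeast of $\phi(a)$.

Let $O$ be the set of points of $\Sigma$ that lie both to the right of and above $R$. The set $R'\cup O$ is mapped northeast of $\phi(a)$. None of its points goes to $F_0$, and at most one goes to $Z$. By~\eqref{eq:quadrant}, at most $|O|+0.4L$ points of $\Sigma$ lie northeast of $\phi(a)$. Thus $(L-1)/2\le0.4L+1$, which is false for large $L$.
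\end{proof}

By Claim~\ref{clm:Z} and~\eqref{eq:E}, we may apply Claim~\ref{clm:pin} with $I'=I$. So $\phi(\Sigma)$ misses both $Z$ and $F_0$, and therefore equals $\Sigma$. This completes the proof of Theorem~\ref{thm:filling}, and with it the proof of Theorem~\ref{thm:single}.

\subsection{Proof of Theorem~\ref{thm:upper}}\label{sub:upper}

In (a) and (b) we may assume that $\sigma=12\cdots k$. It then suffices to turn $\pi$ into a union of $k-1$ decreasing sets.

\begin{proof}[Proof of \textup{(a)}]
Let $p_1,\dots,p_k$ be the unique copy. Choose $i$ to minimize the horizontal gap $g$ between $p_i$ and $p_{i+1}$, so that $g\le(n-1)/(k-1)$. Let $\alpha(q)$ and $\beta(q)$ be the lengths of the longest increasing sequences ending and starting at $q$, respectively. Each level set of $\alpha$ or $\beta$ is decreasing. So the points with $\alpha(q)\le i-1$ or $\beta(q)\le k-i-1$ are covered by $k-2$ decreasing sets.

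The set $W$ of all other points contains $p_i$ and $p_{i+1}$. Any increasing pair in $W$ extends to a copy in which it occupies places $i$ and $i+1$. Hence $(p_i,p_{i+1})$ is the only such pair. In particular, no point of $W$ lies horizontally between these two.

Move $p_i$ right by $\floor{g/2}+1$ and $p_{i+1}$ left by $\ceil{g/2}$. The points between them keep their order and shift by at most one. Now $W$ is decreasing too, so $d_\sigma(\pi)\le\floor{g/2}+1$.
\end{proof}

\begin{remark}
By transposing, $g$ may also be taken to be the smallest vertical gap. For $k=3$, no point other than $p_2$ lies both horizontally and vertically between $p_1$ and $p_3$. The four gaps thus contain disjoint sets of points, and the smallest gap satisfies $n\ge4g-1$. So a permutation with one copy of $123$ is at most $(1/8+o(1))$-far, and Theorem~\ref{thm:single} does not extend to this pattern.
\end{remark}

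\begin{proof}[Proof of \textup{(b)}]
Let $X$ be the set of points that lie in some copy, so that $|X|\le kN_\sigma(\pi)$. Put $h=\frac{n-1}{2(k-1)}$. Let $h(p)=h$ for $p\in X$, and $h(p)=0$ otherwise. Define a partial order by
\[
p\prec q\quad\Longleftrightarrow\quad p_y<q_y\ \text{ and }\ p_x+h(p)<q_x-h(q).
\]
A chain of length $k$ would be a copy. It would lie in $X$ and have width greater than $2h(k-1)=n-1$, which is impossible. So the points can be partitioned into $k-1$ antichains.

Give each point $p$ the new $x$-coordinate $\max_q\,(q_x-h(q))$, where $q$ ranges over the points of its antichain with $q_y\ge p_y$. This moves $p$ by at most $h(p)$. If ties are broken by placing higher points first, every antichain becomes decreasing. In either direction, a point passes only points of $X$ and at most $h$ others. So its position changes by at most $h+|X|$.
\end{proof}

\begin{proof}[Proof of \textup{(c)}]
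We use the zigzag arrangement that appears in \cite[Section~3.2]{GHKP}. Divide the positions into $k-1$ consecutive intervals of size at most $\ceil{n/(k-1)}$. By horizontal moves, make the $i$th interval decreasing if $\sigma(i)<\sigma(i+1)$, and increasing otherwise. Each point moves by at most $\ceil{n/(k-1)}-1\le(n-1)/(k-1)$.

The $i$th and $(i+1)$st points of a copy cannot both lie in the $i$th interval. By induction, the $i$th point lies in the $i$th interval or a later one. This is impossible for $i=k$, so the new permutation is $\sigma$-free.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BHT}
D.~Bevan, C.~Homberger and B.~E. Tenner,
Prolific permutations and permuted packings: downsets containing many large patterns,
\emph{J. Combin. Theory Ser. A} 153 (2018). arXiv:1608.06931.

\bibitem{Cooper}
J.~N. Cooper,
A permutation regularity lemma,
\emph{Electron. J. Combin.} 13 (2006), R22.

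\bibitem{FW}
J.~Fox and F.~Wei,
Fast property testing and metrics for permutations,
\emph{Combin. Probab. Comput.} 27 (2018). arXiv:1611.01270.

\bibitem{GHKP}
F.~Garbe, J.~Hladk\'y, G.~Kun and K.~Pek\'arkov\'a,
On pattern-avoiding permutons,
\emph{Random Structures Algorithms} 65 (2024). arXiv:2208.12712.

\bibitem{HKMS}
C.~Hoppen, Y.~Kohayakawa, C.~G. Moreira and R.~M. Sampaio,
Testing permutation properties through subpermutations,
\emph{Theoret. Comput. Sci.} 412 (2011).

\bibitem{KK}
T.~Klimo\v{s}ov\'a and D.~Kr\'al',
Hereditary properties of permutations are strongly testable,
in \emph{Proceedings of SODA 2014}. arXiv:1208.2624.

\bibitem{LSW}
V.~H. Le, R.~Shi and F.~Wei,
A complete dichotomy for $L_\infty$ permutation removal,
arXiv:2610.28271 (2026).

\bibitem{PSSS}
H.~T. Pham, A.~Sah, M.~Sawhney and M.~Simkin,
A toolkit for robust thresholds,
arXiv:2210.03064 (2022).

\bibitem{RS}
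I.~Z. Ruzsa and E.~Szemer\'edi,
Triple systems with no six points carrying three triangles,
in \emph{Combinatorics (Keszthely, 1976)}, Vol.~II, North-Holland, 1978, 939--945.

\end{thebibliography}

\end{document}
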